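\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{maincorollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Euclidean distortion of semi-algebraic sets]
{On the Euclidean distortion of the geodesic metric of semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^k$ be a semi-algebraic set defined by $s$ polynomials of degree
at most $d$. We prove that every connected component of $S$, equipped with its
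geodesic metric, embeds in a Hilbert space with bi-Lipschitz distortion
\[
O\bigl(k\log(sd)+k^3\log^2k\bigr).
\]
The set need not be smooth, closed or bounded, and the bound does not depend on
the coefficients. The result contains Bourgain's embedding theorem, with the
B\'ezout number $(sd)^k$ in the role of the number of points.

We also construct semi-algebraic curves which require distortion
$\Omega(k\log(sd))$. This determines the worst-case distortion up to an absolute
constant as soon as $\log(sd)\geq k^2\log^2k$ (for $k\geq4$ and $s\geq9$).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}
A semi-algebraic subset of $\R^k$ carries two natural metrics: the restriction of
the Euclidean metric, and the geodesic (or inner) metric. Their comparison is a
basic theme in the Lipschitz geometry of singularities \cite{Kur92,KO97,BM00}. In
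applications the second metric is often the relevant one. For instance, if the
set is the free configuration space of a mechanical system, then it measures the
cost of a shortest motion. This paper is about how far the geodesic metric can be
from a Euclidean one, in terms of the number and the degrees of the defining
polynomials. We first fix some notation.

\begin{notation}
For $A\subset\R^k$ and $x,y\in A$, we denote by $\delta_A(x,y)\in[0,\infty]$ the
infimum of the lengths of the paths in $A$ from $x$ to $y$.
\end{notation}

\begin{notation}
The \emph{Euclidean distortion} $c_2(M,\delta)$ of a metric space is the infimum
of the numbers $D\geq1$ for which there is a map $\Phi$ from $M$ to a Hilbert
space with
\[
\delta(x,y)\leq\|\Phi(x)-\Phi(y)\|\leq D\,\delta(x,y)\qquad(x,y\in M).
\]
\end{notation}

\begin{notation}
For a finite family $\cP\subset\R[X_1,\ldots,X_k]$, a
\emph{$\cP$-semi-algebraic set} is a union of realizations of sign conditions on
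$\cP$. We denote by $D(k,s,d)$ the supremum of $c_2(C,\delta_C)$ over all
connected components $C$ of $\cP$-semi-algebraic sets, where $\cP$ consists of at
most $s$ polynomials of degree at most $d$. Throughout, $k\geq2$, $d\geq2$,
$\log$ is the logarithm to base $2$, and the constants in $O(\cdot)$,
$\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.
\end{notation}

That the distortion is finite is a consequence of the normal embedding theorem of
Birbrair and Mostowski.

\begin{theorem}\cite{BM00}\label{thm:BM}
For every compact connected semi-algebraic set $S\subset\R^k$, there is a
semi-algebraic bi-Lipschitz embedding of $(S,\delta_S)$ in some $\R^m$.
\end{theorem}

Later work has lowered the dimension $m$ \cite{BFJ21} and treated non-compact sets
\cite{Sam23}. The proof of Theorem \ref{thm:BM} starts from a decomposition of $S$
into pieces on each of which the two metrics are comparable \cite{Kur92}, and
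separates the pieces one at a time. No estimate of the distortion is given. The
published constructions of the decomposition proceed by repeated projection, and
lead to a doubly exponential number of pieces. Thus even a bound logarithmic in
that number would be exponential in $k$.

Bounds in terms of degrees are known for coarser metric invariants, such as the
geodesic diameter \cite{DK06,CM12} and Euclidean covering numbers \cite{YC04}.
Quantitative embedding theorems are known for manifolds of bounded curvature
\cite{EB18}, but degrees do not control curvature. To our knowledge no upper bound
on $D(k,s,d)$ which is logarithmic in $d$, or polynomial in $k$, has been
published.

For finite metric spaces the corresponding question was answered by Bourgain, with
the matching lower bound due to Linial, London and Rabinovich.

\begin{theorem}\cite{Bou85,LLR95}\label{thm:Bourgain}
Every metric space with $n\geq2$ points has Euclidean distortion $O(\log n)$, and
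this order is attained by expander graphs.
\end{theorem}

In quantitative real algebraic geometry the role of cardinality is usually played
by the B\'ezout number $(sd)^k$. It is natural to ask whether Theorem
\ref{thm:Bourgain} remains true after this substitution.

\subsection{Failure of the naive reduction to finite spaces}
The difficulty is that the two metrics may differ at infinitely many scales.

\begin{example}
Let $S\subset\R^2$ be the curve $X_2^2=X_1^3$. The points $(u^2,\pm u^3)$, $u>0$,
are at Euclidean distance $2u^3$ and at geodesic distance at least $2u^2$. So the
inclusion of $S$ in the plane has infinite distortion on every neighborhood of the
origin.
\end{example}

Applying Theorem \ref{thm:Bourgain} to an $\eps$-net gives a bound which tends to
infinity as $\eps\to0$. Bounds on covering numbers cannot repair this on their own,
since there are doubling geodesic spaces with no bi-Lipschitz embedding in a
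Hilbert space \cite{LP01}. One has to show that only a few scales matter at each
point, and that the amounts of branching at these scales add up to little more than
$k\log(sd)$.

\subsection{Main results}

\begin{theorem}\label{thm:upper}
Let $\beta=k\log(sd)+k^2\log k$. Then
\[
D(k,s,d)=O\bigl(\beta+k^{3/2}\sqrt{\beta}\,\log k\bigr).
\]
In particular,
\[
D(k,s,d)=O\bigl(k\log(sd)+k^3\log^2k\bigr).
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:upper} with $k=3$ contains the upper bound of Theorem
\ref{thm:Bourgain}. Given a metric on $n$ points, place the points in a tiny ball,
and join each pair by two segments whose total length is nearly the given distance.
In general position this gives a set defined by $O(n^2)$ affine polynomials, whose
geodesic metric approximates the given metric as closely as we wish.
\end{remark}

The leading term cannot be improved, even for curves.

\begin{theorem}\label{thm:lower}
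Suppose that $k\geq4$, $s\geq9$ and $sd\geq(2k)^4$. Then there is a compact
connected semi-algebraic set $S\subset\R^k$ of dimension one, defined by at most
$s$ polynomials of degree at most $d$, with
\[
c_2(S,\delta_S)=\Omega(k\log(sd)).
\]
\end{theorem}

The two theorems together give the following.

\begin{maincorollary}
If $k\geq4$, $s\geq9$ and $\log(sd)\geq k^2\log^2k$, then
\[
D(k,s,d)=\Theta(k\log(sd)).
\]
\end{maincorollary}

\begin{remark}
We leave two questions open. First, unlike the map in Theorem \ref{thm:BM}, our
embedding is not shown to be semi-algebraic or to have a finite-dimensional target.
Second, when $sd$ is small Theorem \ref{thm:upper} gives a bound polynomial in $k$,
but we do not know the optimal exponent.
\end{remark}

\subsection{Outline of the proofs of the main theorems}
It is enough to embed finite subsets, and for this purpose $S$ can be replaced by a
compact set $T$ in general position. We attach to $T$ a tree of non-singular complete
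intersections, each cut out in its parent by a defining polynomial of $T$ or by a
perturbed Jacobian expression. Towers of this kind are used to count solutions in
\cite{Kho91}, and to count connected components in \cite{BB16}. We use ours to
prove two metric statements.

The first (Proposition \ref{prop:transport}) is an approximate monotonicity formula.
Intersecting the varieties of the tree with a grid gives a finite set of vertices at
every scale. A Rolle-type argument moves vertices from a fine grid to any coarser
one along short paths in $T$. The loss in this process is $k^{O(k)}$, however far
apart the two scales are, and it does not depend on $s$ or $d$. As a result the growth
of geodesic balls at all scales is governed by a single monotone set function, whose
logarithm is $O(\beta)$.

The second (Proposition \ref{prop:marking}) provides $O(k\beta)$ Lipschitz functions
which detect every scale at which the two metrics differ.

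The embedding is then assembled by the method of measured descent of Krauthgamer,
Lee, Mendel and Naor \cite{KLMN05}. Scales of fast growth are handled by the first
statement, at a cost $O(\beta)$. Scales of slow growth are handled by the second,
and account for the lower order term. Theorem \ref{thm:lower} is proved by realizing
an expander with $(sd)^{\Omega(k)}$ vertices as a semi-algebraic curve.

Section \ref{sec:prelim} contains the reduction to compact sets and the metric
lemmas that we need. The main theorems are proved in Section \ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Approximation by compact sets}
In this subsection $S$ is a $\cP$-semi-algebraic set, where $\card\cP\leq s$ and the
degrees are at most $d$. We use the following theorem of Kurdyka, and Kurdyka and
Orro, only qualitatively; see \cite{Kur92}, \cite[Proposition 3]{KO97} and
\cite[Proposition 5.1]{CFKP19}.

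\begin{proposition}\label{prop:Kurdyka}
Every semi-algebraic subset of $\R^k$ is a finite union of sets $\Gamma$ such that
$\delta_\Gamma(x,y)\leq\frac32\|x-y\|$ for all $x,y\in\Gamma$.
\end{proposition}

\begin{lemma}\label{lem:paths}
\begin{enumerate}
\item If $x_n,x\in S$ and $\|x_n-x\|\to0$, then $\delta_S(x_n,x)\to0$. In particular
$\delta_S$ is finite on each connected component of $S$.
\item Two points $x\neq y$ of the same connected component are joined in $S$ by a
path of length at most $3\delta_S(x,y)$ made of finitely many arcs, on the interior
of each of which the signs of $\cP$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:Kurdyka} to the realization of each sign condition
occurring in $S$. Any two distinct points $p,q$ in the closure of a piece $\Gamma$ are
joined by a path of length at most $2\|p-q\|$ with interior in $\Gamma$. To see this,
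concatenate paths through sequences of points of $\Gamma$ converging rapidly to $p$
and to $q$. Since there are finitely many pieces, (1) follows.

For (2), take a path $\gamma:[0,1]\to S$ from $x$ to $y$ of length at most
$\frac32\delta_S(x,y)$, and put $u_0=0$. If $u_i<1$, choose a piece $\Gamma$ containing
$\gamma(u)$ for values $u>u_i$ arbitrarily close to $u_i$, and let $u_{i+1}$ be the
last time at which $\gamma$ is in $\overline\Gamma$. No piece is chosen twice, so the
process ends. Both $\gamma(u_i)$ and $\gamma(u_{i+1})$ lie in
$S\cap\overline\Gamma$, and we join them as above.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $(N_e)_{e>0}$ be compact sets which decrease, as $e\downarrow0$, to a set
$K\subset S$. Then $\delta_{S\cup N_e}(x,y)\to\delta_S(x,y)$ for all $x,y\in S$.
\end{lemma}

\begin{proof}
Clearly $\delta_{S\cup N_e}\leq\delta_S$ on $S$. Suppose that $e_n\to0$ and that
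$\gamma_n:[0,1]\to S\cup N_{e_n}$ are $\ell$-Lipschitz paths from $x$ to $y$. We must
show that $\delta_S(x,y)\leq\ell$. We may assume that $\gamma_n$ converges uniformly
to a path $\gamma$. Let $F=\gamma^{-1}(K)\cup\{0,1\}$, and let $(a,b)$ be a component
of $[0,1]\setminus F$. If $a<a'<b'<b$, then $\gamma([a',b'])$ is compact and disjoint
from $K$, so $\gamma_n([a',b'])\subset S$ for large $n$. Letting $n\to\infty$,
$a'\to a$ and $b'\to b$, and using Lemma \ref{lem:paths}(1), we obtain
$\delta_S(\gamma(a),\gamma(b))\leq\ell(b-a)$. Hence for any $\ell'>\ell$ we can replace
$\gamma$ on each such interval by an $\ell'$-Lipschitz path in $S$. The result is an
$\ell'$-Lipschitz path in $S$ from $x$ to $y$.
\end{proof}

The next proposition uses the compact approximations of Gabrielov and Vorobjov
\cite{GV09}.

\begin{proposition}\label{prop:approx}
Let $Y$ be a finite subset of a connected component of $S$, with $\card Y\geq2$. There
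are polynomials $Q_1,\ldots,Q_m$ of degree at most $d$, with $m\leq8s+1$, numbers
$\zeta,\eps>0$, and a family of sets $T_\theta$ built by fixed unions and
intersections from the sets $\{Q_i\geq\theta_i\}$, such that for all
$\theta\in[-2\zeta,-\zeta]^m$:
\begin{enumerate}
\item $T_\theta$ is compact and contains the closed Euclidean ball of radius $\eps$
about each point of $Y$;
\item $\frac12\delta_S\leq\delta_{T_\theta}\leq3\delta_S$ on $Y\times Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Join each pair of points of $Y$ by a path as in Lemma \ref{lem:paths}(2), and choose
$R$ so that these paths lie in $\{\|x\|<R\}$. For $a>0$ and $e\geq0$ define $S_{a,e}$ as
follows. In each sign condition occurring in $S$ replace $P>0$, $P<0$, $P=0$ by
$P\geq a$, $P\leq-a$, $-e\leq P\leq e$ respectively; then intersect the union of the
resulting sets with $\{\|x\|^2\leq R^2\}$. These sets are compact, and they decrease to
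$S_{a,0}\subset S$ as $e\downarrow0$.

Choose $a$ smaller than all non-zero values of $|P|$, $P\in\cP$, at the endpoints of the
arcs. By Lemma \ref{lem:shrink} we can choose $e>0$ with
$\delta_{S\cup S_{a,e}}\geq\frac34\delta_S$ on $Y\times Y$. The endpoints are interior to
$S_{a,e}$. Outside $S_{a,e}$, each arc is therefore confined to a compact sub-arc on
which the signs are constant, and this lies in $S_{a',0}$ for small $a'>0$. So
$K=S_{a,e}\cup S_{a',0}$ contains all the paths, and
$\frac34\delta_S\leq\delta_K\leq3\delta_S$ on $Y\times Y$.

The set $K$ is built by unions and intersections from at most $8s+1$ inequalities
$Q_i\geq0$. Define $T_\theta$ by replacing these with $Q_i\geq\theta_i$. The compact sets
$T_{(-u,\ldots,-u)}$, $u>0$, are neighborhoods of $K$ which decrease to $K$. By Lemma
\ref{lem:shrink}, applied with $K$ in place of $S$, any sufficiently small $\zeta$ has
the required properties.
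\end{proof}

\subsection{Embeddings at a single scale and their gluing}\label{subsec:metric}
In this subsection $(T,\delta)$ is a metric space in which infinite distances are
allowed, and $Y\subset T$ is a finite set with at least two points on which $\delta$ is
finite. We write $B(x,r)=\{z\in T\mid\delta(x,z)\leq r\}$.

The first lemma is a known consequence of the random partitions of Calinescu, Karloff
and Rabani \cite{CKR05}, as analyzed in \cite{FRT04,MN07}. We include a proof because
we use a different family of centers at each scale.

\begin{lemma}\label{lem:onescale}
Let $V$ be a finite family of points of $T$, repetitions allowed, let $\nu(x,r)$ be the
number of its members in $B(x,r)$, and let $\Delta>0$. There is a $1$-Lipschitz map
$\phi$ from $Y$ to a Hilbert space, with $\|\phi\|\leq\Delta$ everywhere, such that
\[
\|\phi(x)-\phi(y)\|\geq\frac{\Delta}{32(1+g)},\qquad
g=\ln\frac{\nu(x,\Delta)}{\nu(x,\Delta/8)},
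\]
whenever $x,y\in Y$, $\delta(x,y)>\Delta$ and $\nu(x,\Delta/8)\geq1$.
\end{lemma}

\begin{proof}
Choose independently and uniformly a number $R\in[\Delta/4,\Delta/2]$, an ordering of
$V$, and a bit for each member of $V$. The \emph{center} of $z\in Y$ is the first member
of $V$ in $B(z,R)$, if there is one. Let $Z$ be the set of $z\in Y$ which have no center
or whose center has bit $0$. Let $\phi(z)$ be the random variable
$\min(\Delta,\delta(z,Z))$, viewed in $L^2$. This map is $1$-Lipschitz and bounded by
$\Delta$.

Put $u=\Delta/(8(1+g))$, and let $E$ be the event that the first member of $V$ in
$B(x,R+u)$ lies in $B(x,R-u)$. Given $R$, it has probability $\nu(x,R-u)/\nu(x,R+u)$.
Since
\[
\frac4\Delta\int_{\Delta/4}^{\Delta/2}
\bigl(\ln\nu(x,R+u)-\ln\nu(x,R-u)\bigr)\,dR\leq\frac{8ug}{\Delta}\leq1,
\]
Jensen's inequality shows that $E$ has probability at least $\exp(-1)$. On $E$, all
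points of $Y\cap B(x,u)$ have the same center, and it is not the center of $y$ because
$\delta(x,y)>2R$. So with conditional probability at least $1/4$ we have $y\in Z$ and
$Z\cap B(x,u)=\emptyset$. Hence $\|\phi(x)-\phi(y)\|\geq u/4$.
\end{proof}

\begin{definition}
Let $x\neq y$ be points of $Y$, and $t=\delta(x,y)$. The \emph{scale} of the pair is the
integer $n$ with $2^{n+4}<t\leq2^{n+5}$. A function $\sigma:Y\to[0,\infty)$ \emph{marks}
the pair if at least one of $\sigma(x),\sigma(y)$ lies in $[t/32,4t]$.
\end{definition}

The second lemma is a form of the gluing of scales in \cite{KLMN05,Lee05}.

\begin{lemma}\label{lem:glue}
For $n\geq n_0$, let $\phi_n$ be a $1$-Lipschitz map from $Y$ to a Hilbert space with
$\|\phi_n\|\leq2^{n+4}$. For each $1$-Lipschitz function $\sigma:Y\to[0,\infty)$ there is a
$640$-Lipschitz map $\Psi_\sigma$ from $Y$ to a Hilbert space such that, for every pair
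$x,y$ of scale $n\geq n_0$ marked by $\sigma$,
\[
\|\Psi_\sigma(x)-\Psi_\sigma(y)\|\geq
\min\bigl(\delta(x,y)/64,\ \|\phi_n(x)-\phi_n(y)\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be $8$-Lipschitz, equal to $1$ on $[1/4,256]$ and to $0$ outside
$(1/8,512)$. Put
\[
\Psi_\sigma(x)=\sigma(x)\oplus\bigoplus_{n\geq n_0}\chi(2^{-n}\sigma(x))\,\phi_n(x).
\]
Each summand indexed by $n$ is $129$-Lipschitz, and at most $12$ of them are non-zero at
any point. So the Lipschitz constant is at most $(1+24\cdot129^2)^{1/2}<640$.

Let $x,y$ be a marked pair of scale $n$, at distance $t$. If
$|\sigma(x)-\sigma(y)|\geq t/64$ we are done. Otherwise both values lie in
$[t/64,5t]\subset[2^{n-2},2^{n+8}]$, and the $n$-th summand equals $\phi_n$ at both points.
\end{proof}

\begin{notation}\label{not:sigma}
Let $L=5\max_{x,y\in Y}\delta(x,y)$. If $H$ is an integer-valued function on subsets of
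$T$ which is monotone under inclusion, and $i\geq1$, we define for $x\in Y$
\[
\sigma_{H,i}(x)=\min\bigl(L,\ \inf\{r\geq0\mid H(B(x,r))\geq2^i\}\bigr).
\]
This function is $1$-Lipschitz, since $B(x,r)\subset B(y,r+\delta(x,y))$. Moreover, for
$r\leq r'\leq L$,
\begin{equation}\label{eqn:sigma}
H(B(x,r))<2^i\leq H(B(x,r'))\quad\Longrightarrow\quad r\leq\sigma_{H,i}(x)\leq r'.
\end{equation}
\end{notation}

\section{Proofs of the main theorems}\label{sec:proofs}

Until the end of Subsection \ref{subsec:upper}, we fix $S$, $Y$, $Q_1,\ldots,Q_m$, $\zeta$
and $\eps$ as in Proposition \ref{prop:approx}. We construct the tree of varieties in
Subsection \ref{subsec:tree}, and establish its two metric properties in Subsections
\ref{subsec:transport} and \ref{subsec:marking}. The main theorems are deduced in
Subsections \ref{subsec:upper} and \ref{subsec:lower}.

\subsection{Definition and size of the tree of varieties}\label{subsec:tree}

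\subsubsection{Grids and general position}
Choose an integer $n_0$ with $2^{n_0}\leq\eps$ and $2^{n_0+4}<\|x-y\|$ for all $x\neq y$
in $Y$. For $n\geq n_0$ let
\[
G_n=k^{-2}2^n\,\mathbb{Z},
\]
so that $G_n\subset G_{n_0}$. Call a finite list of polynomials \emph{regular} if their
gradients are linearly independent at every common real zero. Let $\cA$ be the countable
family consisting of the polynomials $X_a-g$, for $1\leq a\leq k$ and $g\in G_{n_0}$, and
$Q_i-\theta_i$, for $1\leq i\leq m$.

We choose $\theta_1,\ldots,\theta_m\in[-2\zeta,-\zeta]$ successively so that every finite
subfamily of $\cA$ is regular. This is possible by Sard's theorem, because $\theta_i$ has
only to be a regular value of $Q_i$ on countably many manifolds. From now on
$T=T_\theta$ and $\delta=\delta_T$, and we use the notation of Subsection
\ref{subsec:metric}. Every pair of points of $Y$ has scale at least $n_0$.

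\begin{definition}
An \emph{admissible variety of dimension $j$} is a list $(F_1,\ldots,F_{k-j})$ of
polynomials which is regular, and remains so when finitely many members of $\cA$ not
already in the list are appended. We use the same letter $W$ for the list and for its
real zero set, which is a closed $j$-dimensional submanifold of $\R^k$, possibly empty.
\end{definition}

\begin{notation}
Let $W$ be admissible of dimension $j$, with Jacobian matrix $J$. For
$I\subset\{1,\ldots,k\}$ with $\card I=j$, let $J_I$ be the maximal minor of $J$ formed by
the columns \emph{outside} $I$ (equal to $1$ if $j=k$). Thus $J_I(v)\neq0$ exactly when
the $X_i$, $i\in I$, are local coordinates on $W$ at $v$. For $v\in W$ we denote by
\[
\Pi(v)=\mathrm{Id}-J^{t}(JJ^{t})^{-1}J
\]
the orthogonal projection onto the tangent space of $W$ at $v$. The entries of $\Pi$ take
values in $[-1,1]$, and they have the form $N_{ab}/N$ with $N=\det(JJ^t)>0$ on $W$. The
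polynomials $J_I$, $N$ and $N_{ab}$ have degree at most $2\sum_l\deg F_l$.
\end{notation}

\begin{definition}
A \emph{vertex} of $W$ is a triple $(W,I,v)$ with $\card I=\dim W$, $v\in W\cap T$, and
$v_i\in G_{n_0}$ for all $i\in I$. It is \emph{$n$-coarse} if $v_i\in G_n$ for all $i\in I$.
\end{definition}

By admissibility $J_I(v)\neq0$ at every vertex. Since $T$ is compact, $W$ has finitely many
vertices.

\subsubsection{The tree}
\begin{definition}\label{def:tree}
We define a rooted tree $\cW$ of admissible varieties, and write $\cW_j$ for the set of its
nodes of dimension $j$. The root is the empty list, that is, $\R^k$. A node $W$ of
dimension $j\geq1$ has the following children, each obtained by appending one polynomial.
\begin{enumerate}
\item[(a)] Append $Q_i-\theta_i$, for each $i$ such that this polynomial is not yet in the
list.
\item[(b)] Append $N_{ab}-cN$, for all $a,b$ and all $c\in C_W$. Here $C_W$ is a set of at
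most $9k$ numbers which cut $[-1,1]$ into intervals of length at most $1/(4k)$.
\item[(c)] Append $J_I-c_W$ or $J_I+c_W$, for each $I$. Here $c_W>0$ is smaller than
$|J_{I'}(v)|$ for every vertex $(W,I',v)$.
\end{enumerate}
The elements of $C_W$, and $\pm c_W$, are chosen to be regular values of the entries of
$\Pi$, and of the $J_I$, respectively, on every manifold cut out in $W$ by finitely many
members of $\cA$. This is possible by Sard's theorem, and it makes all children admissible.

We denote by $W^\circ$ the complement in $W$ of its children; if $j=0$, then $W^\circ=W$.
We put
\[
T_j=T\cap\bigcup_{W\in\cW_j}W,
\]
so that $T=T_k\supset\cdots\supset T_0\supset T_{-1}=\emptyset$.
\end{definition}

\begin{remark}\label{rem:stay}
If $\dim W\geq1$, each $Q_i-\theta_i$ either vanishes identically on $W$ or has no zero on
$W^\circ$. Hence a path in $W^\circ$ which starts in $T$ stays in $T$.
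\end{remark}

\begin{lemma}\label{lem:size}
We have $\card\cW\leq2^{O(k^2)}s^k$. Each $W\in\cW_j$ meets an affine subspace of
codimension $j$ transversally in at most $3^{k^2}d^k$ points.
\end{lemma}

\begin{proof}
The tree has depth $k$, and a node has at most $8s+1+9k^3+2^{k+1}$ children. By induction
the $l$-th polynomial of a node has degree at most $3^ld$, since
$2(3d+\cdots+3^{l-1}d)\leq3^ld$. The second statement now follows from B\'ezout's bound on
the number of non-degenerate solutions.
\end{proof}

\begin{notation}
We let $b$ be the least integer with
$2^b\geq(10k)^{k^2}\,3^{k^2}d^k\card\cW$. By Lemma \ref{lem:size}, $b=O(\beta)$.
\end{notation}

\subsection{Transport of vertices between scales}\label{subsec:transport}
From now on a vertex means a vertex of some node of $\cW$.

\begin{notation}
Let $\nu_n(x,r)$ be the number of $n$-coarse vertices $(W,I,v)$ with $v\in B(x,r)$. A vertex
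$(W,I,v)$ \emph{lies over} a point $p\in G_{n_0}^k$ if $v_i=p_i$ for all $i\in I$. For
$A\subset T$ let
\[
H(A)=\max_{p\in G_{n_0}^k}\card\{\text{vertices }(W,I,v)\text{ over }p\text{ with }v\in A\}.
\]
The function $H$ is monotone, and $H\leq2^b$ by Lemma \ref{lem:size}.
\end{notation}

The following lemma releases one grid constraint, in the manner of Khovanskii's version of
Rolle's theorem \cite{Kho91}, while controlling the length of the path.

\begin{lemma}\label{lem:step}
Let $(W,I,v)$ be a vertex, $i\in I$, $I'=I\setminus\{i\}$ and $n\geq n_0$. There is a point
$v'\in W\cap T$ with the following properties.
\begin{enumerate}
\item $\delta(v,v')\leq2^n/k$, and $v'_a=v_a$ for $a\in I'$.
\item Either $v'$ lies on a child $W'$ of $W$, or $v'_a\in G_n$ for some $a\notin I'$.
Accordingly $(W',I',v')$ or $(W,I'\cup\{a\},v')$ is a vertex.
\item The point $v$ is determined by $W$, $I$, $i$, $v_i$ and $v'$.
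\end{enumerate}
\end{lemma}

\begin{proof}
Call a point of $W$ a stopping point if it lies on a child of $W$ or has its $a$-th
coordinate in $G_n$ for some $a\notin I'$. Stopping points form a closed set. If $v$ is one,
take $v'=v$.

Otherwise, consider the curve cut out in $W$ by $X_a=v_a$, $a\in I'$. Near $v$ it is
parametrized by $X_i$. Follow it from $v$, with $X_i$ increasing, along a maximal half-open
arc containing no stopping point. This arc lies in $W^\circ$, hence in $T$. By Definition
\ref{def:tree}(c), no maximal minor takes the value $\pm c_W$ on it, and $|J_I|>c_W$
throughout. For $a\notin I$, Cramer's rule gives
\[
\frac{dX_a}{dX_i}=\pm\frac{J_{I'\cup\{a\}}}{J_I}.
\]
Along the arc the numerator either has constant non-zero sign or has absolute value less
than $c_W$. So either $X_a$ is monotone, or $|dX_a/dX_i|<1$. Each coordinate outside $I'$
stays between two consecutive points of $G_n$. It follows that every coordinate has total
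variation at most $k^{-2}2^n$, and the arc has length at most $2^n/k$.

The arc therefore converges to a point $v'\in W\cap T$, at which $|J_I|\geq c_W$. By
maximality $v'$ is a stopping point. This proves (1) and (2). Finally, $J_I$ does not vanish
on the closed arc. So the arc is recovered from $v'$ by solving the above differential
equations backwards until $X_i=v_i$, which proves (3).
\end{proof}

\begin{proposition}\label{prop:transport}
For all $x\in Y$ and $n\geq n_0$,
\begin{align}
1\leq H(B(x,2^n))&\leq(2k+2)^k\,\nu_n(x,2^{n+1}),\label{eqn:lowernu}\\
\nu_n(x,2^{n+4})&\leq(32k^2+1)^k\,H(B(x,2^{n+4})).\label{eqn:uppernu}
\end{align}
\end{proposition}

\begin{proof}
The closed Euclidean ball of radius $2^{n_0}$ about $x$ lies in $T$ and contains a point of
$G_{n_0}^k$. This point gives a vertex of the root, so $H(B(x,2^n))\geq1$.

Fix $p\in G_{n_0}^k$, and let $(W,I,v)$ be a vertex over $p$ with $v\in B(x,2^n)$. Apply
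Lemma \ref{lem:step} repeatedly, releasing the elements of the original set $I$ in increasing
order. At each step pass to one of the vertices offered by part (2). Record the letter $0$ if
we pass to a child, and the letter $a$ if we acquire the index $a$. At every stage the current
index set consists of unreleased indices $i$, where the coordinate is still $p_i$, and of
acquired indices, where the coordinate is in $G_n$. After $\card I\leq k$ steps we reach an
$n$-coarse vertex, whose point lies in $B(x,2^{n+1})$.

The initial vertex can be recovered from the final one, the set $I$ and the recorded word.
Indeed, $I$ and the word determine all the intermediate index sets. The varieties are found in
reverse order, since a node has only one parent. The points are then found in reverse order by
part (3), since the released coordinate always starts at $p_i$. There are at most $2^k(k+1)^k$
choices of $I$ and the word. This proves \eqref{eqn:lowernu}.

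Every vertex counted by $\nu_n(x,2^{n+4})$ lies over some $p\in G_n^k$ with
$|p_a-x_a|\leq2^{n+4}$ for all $a$. There are at most $(32k^2+1)^k$ such points $p$, which
proves \eqref{eqn:uppernu}.
\end{proof}

\subsection{Detecting the scales at which the two metrics differ}\label{subsec:marking}

\begin{notation}
Let $W\in\cW_j$ with $j\geq1$. The \emph{type} of a point $v\in W^\circ$ records, for each entry
of $\Pi(v)$, the interval of Definition \ref{def:tree}(b) which contains it. The type is locally
constant on $W^\circ$, and there are at most $(10k)^{k^2}$ types. For each type $\tau$ which
occurs, fix a point of that type. Let $E_\tau$ be the tangent space there, and $\pi_\tau$ the
orthogonal projection of $\R^k$ onto $E_\tau$. If $j=0$ there is a single type, with
$E_\tau=\{0\}$.
\end{notation}

If $v$ has type $\tau$, the entries of $\Pi(v)-\pi_\tau$ are at most $1/(4k)$ in absolute value,
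so its operator norm is at most $1/4$. Therefore
\begin{equation}\label{eqn:flat}
\|\pi_\tau\xi\|\geq\tfrac34\|\xi\|\qquad\text{for all }\xi\text{ tangent to }W\text{ at }v.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $W\in\cW_j$, let $v\in W^\circ\cap T$ have type $\tau$, and let $p\in E_\tau$ satisfy
$\frac43\|p-\pi_\tau v\|<\delta(v,T_{j-1})$. Then the segment from $\pi_\tau v$ to $p$ lifts to a
path in $W^\circ\cap T$ starting at $v$, of length at most $\frac43\|p-\pi_\tau v\|$. Lifts of the
same segment with distinct starting points have distinct endpoints.
\end{lemma}

\begin{proof}
We may assume $j\geq1$. By \eqref{eqn:flat}, $\pi_\tau$ is a local diffeomorphism on the set of
points of type $\tau$. So lifts are unique in both directions, and every partial lift satisfies
the length bound. By Remark \ref{rem:stay} it stays in $T$. A lift defined on a half-open
interval thus converges to a point of $W\cap T$ whose distance from $v$ is less than
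$\delta(v,T_{j-1})$. This point lies on no child of $W$, so the lift extends past it.
\end{proof}

\begin{notation}
For $0\leq j\leq k$ and $A\subset T$, let
\[
H_j(A)=\sum_{W\in\cW_j}\ \sum_\tau\ \max_{p\in E_\tau}\,
\card\{v\in A\cap W^\circ\mid v\text{ has type }\tau,\ \pi_\tau v=p\}.
\]
These functions are monotone, and $H_j\leq2^b$ by \eqref{eqn:flat} and Lemma \ref{lem:size}. Put
$\rho_j(x)=\min(L,\delta(x,T_j))$, and let $\Sigma$ be the following family of $(k+1)(b+1)$
functions on $Y$, each of which is $1$-Lipschitz:
\[
\rho_j\quad(0\leq j\leq k),\qquad\sigma_{H_j,i}\quad(0\leq j\leq k,\ 1\leq i\leq b).
\]
\end{notation}

\begin{proposition}\label{prop:marking}
Every pair $x\neq y$ in $Y$ with $\|x-y\|\leq\delta(x,y)/4$ is marked by some $\sigma\in\Sigma$.
\end{proposition}

\begin{proof}
Let $t=\delta(x,y)$ and $r=t/32$, and suppose that no $\rho_j$ marks the pair. Since
$|\rho_j(x)-\rho_j(y)|\leq t$, for each $j$ the two values are both less than $r$ or both greater
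than $4t$. Now $\rho_k=0$ and $\rho_{-1}=L>4t$. So for some $j$ with $0\leq j\leq k$, both $x$ and
$y$ are at distance less than $r$ from $T_j$, and at distance more than $4t$ from $T_{j-1}$. In
particular $H_j$ is positive on $B(x,r)$ and on $B(y,r)$. By symmetry we may assume that
$H_j(B(x,r))\leq H_j(B(y,r))$. We claim that
\begin{equation}\label{eqn:super}
H_j(B(x,2t))\geq H_j(B(x,r))+H_j(B(y,r)).
\end{equation}

It suffices to compare the terms belonging to a fixed pair $W,\tau$. If one of the two terms on
the right is zero, this follows from monotonicity. Otherwise let $p,p'\in E_\tau$ attain the maxima
for $B(x,r)$ and $B(y,r)$ respectively. Then
\[
\|p-p'\|\leq\|x-y\|+2r\leq5t/16.
\]
By Lemma \ref{lem:lift}, the points counted over $p'$ can be moved to distinct points of type
$\tau$ over $p$, along paths in $T$ of length at most $5t/12$. The new points lie in
$B(y,r+5t/12)$. This ball is contained in $B(x,2t)$, and is disjoint from $B(x,r)$ because
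$2r+5t/12<t$. So the new points differ from those already counted over $p$, and \eqref{eqn:super}
follows.

Thus $2\leq2H_j(B(x,r))\leq H_j(B(x,2t))\leq2^b$. Hence there is an $i$ with $1\leq i\leq b$ and
$H_j(B(x,r))<2^i\leq H_j(B(x,2t))$. By \eqref{eqn:sigma}, $\sigma_{H_j,i}$ marks the pair.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{subsec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since an ultraproduct of Hilbert spaces is a Hilbert space, the Euclidean distortion of a metric
space is the supremum of the distortions of its finite subsets. By Proposition
\ref{prop:approx}(2), it is therefore enough to bound $c_2(Y,\delta)$.

For $n\geq n_0$, let $\phi_n$ be the map given by Lemma \ref{lem:onescale} for $\Delta=2^{n+4}$ and
the family of points of the $n$-coarse vertices. With $\Psi_\sigma$ as in Lemma \ref{lem:glue}, put
\[
\Phi(x)=x\ \oplus\ \frac1{\sqrt b}\bigoplus_{i=1}^b\Psi_{\sigma_{H,i}}(x)
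\ \oplus\ \frac1{\sqrt{(k+1)(b+1)}}\bigoplus_{\sigma\in\Sigma}\Psi_\sigma(x).
\]
This map is $O(1)$-Lipschitz with respect to $\delta$. Let
\[
\kappa=2+k\ln\bigl((2k+2)(32k^2+1)\bigr)=O(k\log k).
\]

Consider a pair $x\neq y$ in $Y$, of scale $n$ and at distance $t=\delta(x,y)$. Let $q$ be the number
of integers $i$ with
\[
H(B(x,2^n))<2^i\leq H(B(x,2^{n+4})).
\]
These integers lie between $1$ and $b$. For each of them $\sigma_{H,i}$ marks the pair, by
\eqref{eqn:sigma}. The ratio of the two values of $H$ is less than $2^{q+1}$, so Proposition
\ref{prop:transport} gives
\[
1+\ln\frac{\nu_n(x,2^{n+4})}{\nu_n(x,2^{n+1})}\leq q+\kappa.
\]
By Lemmas \ref{lem:onescale} and \ref{lem:glue}, every $1$-Lipschitz function $\sigma$ which marks the
pair satisfies
\begin{equation}\label{eqn:sep}
\|\Psi_\sigma(x)-\Psi_\sigma(y)\|\geq\frac{t}{64(q+\kappa)}.
\end{equation}
There are three cases.
\begin{enumerate}
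\item $\|x-y\|>t/4$. The first summand of $\Phi$ gives $\|\Phi(x)-\Phi(y)\|>t/4$.
\item $q\geq\kappa$. In the second summand $q$ terms satisfy \eqref{eqn:sep}. Since $q\leq b$,
\[
\|\Phi(x)-\Phi(y)\|\geq\sqrt{\frac qb}\cdot\frac t{128q}\geq\frac t{128b}.
\]
\item $\|x-y\|\leq t/4$ and $q<\kappa$. By Proposition \ref{prop:marking}, some term of the third
summand satisfies \eqref{eqn:sep}. Hence
\[
\|\Phi(x)-\Phi(y)\|\geq\frac{t}{128\kappa\sqrt{(k+1)(b+1)}}.
\]
\end{enumerate}
It follows that $c_2(Y,\delta)=O(b+\kappa\sqrt{kb})$, which is the first bound of the theorem. The
second follows from $2k^{3/2}\sqrt\beta\,\log k\leq\beta+k^3\log^2k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{subsec:lower}
By a theorem of Marcus, Spielman and Srivastava \cite{MSS18}, for every $n\geq2$ there is a bipartite
multigraph with $n$ vertices on each side, which is a union of three perfect matchings, and whose
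second largest adjacency eigenvalue is at most $2\sqrt2$. In particular it is connected. We recall the
argument of \cite{LLR95}.

\begin{lemma}\label{lem:expander}
The graph metric of this multigraph has Euclidean distortion $\Omega(\log n)$.
\end{lemma}

\begin{proof}
For any map $f$ from the vertices to a Hilbert space, the average of $\|f(u)-f(v)\|^2$ over all ordered
pairs is at most $3/(3-2\sqrt2)$ times its average over the edges. A ball of radius $r$ has at most
$3\cdot2^r$ vertices, so at least half of the pairs are at distance at least $\log(n/3)$. Comparing the
two averages proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $h=\lfloor(k-2)/2\rfloor$, $q=\lfloor\max(s,d)/(2k)\rfloor$ and $\eta=1/(qh)$. Let
\[
\Lambda=\{0,\eta,\ldots,(q-1)\eta\}^h,\qquad n=\card\Lambda=q^h.
\]
The hypotheses give $h\geq k/5$ and $\max(s,d)/(2k)\geq(sd)^{1/4}\geq8$, so that
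$\log n=\Omega(k\log(sd))$. Identify each side of the above multigraph with $\Lambda$, and its matchings
with permutations $\pi_{-1},\pi_0,\pi_1$ of $\Lambda$. By Lemma \ref{lem:expander} it suffices to realize
the multigraph in $\R^k$ by simple arcs which meet only at common endpoints and have lengths between two
positive absolute constants. We use coordinates $(u,v,t,w)\in\R^h\times\R^h\times\R\times\R$. If $k$ is
odd, the remaining coordinate is set to zero.

Suppose first that $d\geq s$. By interpolation there are polynomial maps $A_a,A'_a$ of degree at most
$h(q-1)$ which agree on $\Lambda$ with $\pi_a$ and $\pi_a^{-1}$ respectively. Let $S$ be the union, over
$a\in\{-1,0,1\}$, of the sets
\begin{align*}
&\{-1\leq t\leq0,\ u\in\Lambda,\ v=(1+t)A_a(u),\ w=a(1+t)\},\\
&\{0\leq t\leq1,\ v\in\Lambda,\ u=(1-t)A'_a(v),\ w=a(1-t)\}.
\end{align*}
In each of these six sets the equations, including membership in $\Lambda$, can be combined into one sum
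of squares of degree at most $2hq\leq d$. Together with $t+1$, $t$ and $t-1$, this makes nine polynomials.
The set $S$ is the union of the broken lines
\[
(g,0,-1,0),\quad(g,\pi_ag,0,a),\quad(0,\pi_ag,1,0)\qquad(g\in\Lambda).
\]
They meet only at common endpoints, and their lengths lie between $2$ and $2\sqrt3$.

Suppose now that $s>d$. For the edge from $g$ to $\pi_ag$, let $(t,w)$ traverse the broken line through
$(0,0)$, $(0,a)$, $(3,a)$, $(3,0)$, starting with $(u,v)=(g,0)$. Pause at $(t,w)=(1,a)$ to move $v$ from
$0$ to $\pi_ag$, and at $(t,w)=(2,a)$ to move $u$ from $g$ to $0$, each time along a monotone path in the
grid $\Lambda$. At an interior point of such an arc, $(t,w)$ determines $a$. Moreover $u=g$ if $t<2$, and
$v=\pi_ag$ if $t>1$. So the arcs meet only at common endpoints, and their lengths lie between $3$ and $7$.
Their union $S$ is a union of faces of an arrangement of at most $2hq+8\leq s$ hyperplanes.
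\end{proof}

\end{document}
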